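\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*),itemsep=1pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}{\mathsf{p}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\ttw}{\mathsf{ttw}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\CMSO}{\mathsf{CMSO}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\dpath}{\mathsf{dp}}
\newcommand{\AW}{\mathsf{AW}[*]}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\att}{\mathsf{att}}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\Gcal}{\mathcal{G}}

\title{Tractability Thresholds for Logics with Torso Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

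\begin{document}
\maketitle

\begin{abstract}
\noindent
Every minor-monotone graph parameter $\p$ gives a fragment $\CMSO/\tp$ of counting monadic second-order logic, in which set quantifiers range only over vertex sets that lie in a torso of bounded $\p$.
Sau, Schirrmacher, Siebertz, Stamoulis, Thilikos, and Vigny proved that the fragment given by treewidth is fixed-parameter tractable on every class that excludes a topological minor.
They asked whether the fragment given by treedepth stays tractable on larger classes, or has a natural hardness threshold.

We answer this question for subgraph-closed classes.
Under the usual assumption that subdivisions can be produced efficiently, the threshold is the exclusion of a topological minor.
More generally, we determine the threshold for \emph{every} minor-monotone parameter, and show that only three thresholds occur.
If $\p$ is bounded on planar graphs, the threshold is bounded treewidth.
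If $\p$ is unbounded and does not change when an edge is added inside a block, it is nowhere denseness.
In all other cases it is the exclusion of a topological minor.
\end{abstract}

\section{Introduction}

An algorithmic meta-theorem pairs a logic with a structural condition under which every sentence of the logic can be evaluated efficiently.
For classes of graphs that are closed under subgraphs, the best possible condition is known in three central cases.
Counting monadic second-order logic ($\CMSO$) is tractable when the treewidth is bounded \cite{Courcelle}, and essentially only then \cite{KT}.
First-order logic ($\FO$) is tractable exactly on the nowhere dense classes \cite{DKT,GKS}.
Between the two lie the extensions of $\FO$ by predicates for separators or for disjoint paths, whose threshold is the exclusion of a topological minor \cite{PSSTV,SSSTV}.

Sau, Stamoulis, and Thilikos \cite{SST} introduced another way to interpolate between $\FO$ and $\CMSO$.
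They keep set quantifiers, but admit a set $X$ only if the \emph{annotated graph} $(G,X)$ is structurally simple.
Sau, Schirrmacher, Siebertz, Stamoulis, Thilikos, and Vigny \cite{SSSSTV} measured simplicity by \emph{torso treewidth}.
They proved that the resulting logic, even with disjoint-paths predicates, is fixed-parameter tractable on all classes that exclude a topological minor.

In \cite[Section 11]{SSSSTV} they propose to study the logics obtained in this way from arbitrary minor-monotone parameters, and they single out treedepth.
The known lower bound does not apply to the treedepth logic, because it relies on predicates that this logic does not have.
They ask whether its tractability extends meaningfully beyond the classes that exclude a topological minor, or whether there is a natural hardness threshold.

\subsection{Our results}

We answer this question for subgraph-closed classes, and then the same question for the torso extension of every minor-monotone parameter.

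\paragraph{Lifting a parameter.}
A \emph{parameter} is a map $\p$ from graphs to non-negative integers that is invariant under isomorphism.
All parameters in this paper are \emph{minor-monotone}: if $H$ is a minor of $G$, then $\p(H)\le\p(G)$.

For $Y\subseteq V(G)$, the \emph{torso} $\torso_G(Y)$ is the graph on $Y$ in which two vertices are adjacent if $G$ has a path between them with no inner vertex in $Y$.
A graph is an \emph{$X$-rooted minor} of $G$ if it has a minor model in $G$ all of whose branch sets meet $X$.
The \emph{annotated extension} and the \emph{torso extension} of $\p$ are
\begin{align*}
\ap(G,X)&=\max\{\p(H) : H \text{ is an $X$-rooted minor of } G\},\\
\tp(G,X)&=\min\{\p(\torso_G(Y)) : X\subseteq Y\subseteq V(G)\};
\end{align*}
see \cite{PTW,SSSSTV,DHMMRS}.
We write $\ttw$ for the torso extension of treewidth.
A \emph{lift} of $\p$ is any isomorphism-invariant function $\pi$ on annotated graphs such that
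\[
\ap(G,X)\le\pi(G,X)\le\p(\torso_G(X)).
\]
Both $\ap$ and $\tp$ are lifts.

\paragraph{Logics and classes.}
The logic $\CMSO/\pi$ has first-order quantifiers over vertices.
For every integer $k$ it also has a quantifier $\exists_k X$, which ranges over the sets $X\subseteq V(G)$ with $\pi(G,X)\le k$.
Its atomic formulas express equality, adjacency, membership, and the divisibility of $|X|$ by a constant.

We call a logic \emph{tractable} on a class $\Gcal$ if there is a constant $c$ such that each of its sentences can be evaluated on the graphs $G\in\Gcal$ in time $O(|V(G)|^c)$.
The algorithm may depend on the sentence, since we do not assume that $\p$ is computable.
Our lower bounds are given by ordinary uniform reductions.

A class is \emph{monotone} if it is closed under subgraphs.
A monotone class excludes no topological minor exactly if it contains a subdivision of every graph.
A reduction has to be able to find these subdivisions.
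We therefore say that $\Gcal$ \emph{efficiently encodes} a class $\mathcal H$ if some polynomial-time algorithm maps every $H\in\mathcal H$ to a subdivision of $H$ that belongs to $\Gcal$.
The lower bound for separator logic in \cite{PSSTV} makes an assumption of the same kind.

\paragraph{The threshold for treedepth.}
Our answer holds for both ways of extending treedepth to annotated graphs.

\begin{theorem}\label{thm:td}
Let $\pi$ be the annotated extension or the torso extension of treedepth, and let $\Gcal$ be a monotone class.
\begin{enumerate}
\item If $\Gcal$ excludes a topological minor, then $\CMSO/\pi$ is tractable on $\Gcal$.
\item If $\Gcal$ efficiently encodes all graphs, then model checking $\CMSO/\pi$ on $\Gcal$ is $\AW$-hard.
\end{enumerate}
\end{theorem}

The first item follows quickly from \cite{SSSSTV}; the second is the new part.
It gives hardness already on a class of bounded expansion: subdivide every edge of every $n$-vertex graph $n$ times, and close under subgraphs.

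\paragraph{Arbitrary parameters.}
Hardness needs very little from the parameter.
Call $\p$ \emph{block-invariant} if $\p(G+ab)=\p(G)$ whenever $a$ and $b$ are distinct vertices in a common block of $G$.

\begin{theorem}\label{thm:hard}
Let $\p$ be a parameter that is not block-invariant, and let $\pi$ be a lift of $\p$.
Then model checking $\CMSO/\pi$ is $\AW$-hard on every monotone class that efficiently encodes all graphs.
\end{theorem}

An unbounded parameter that is bounded on the graphs $K_{2,n}$ is not block-invariant.
So the lower bound for treedepth persists if treedepth is replaced by any functionally equivalent minor-monotone parameter.
For the torso extension, block-invariance is exactly what allows tractability to go further.

\begin{theorem}\label{thm:nd}
Let $\p$ be unbounded and block-invariant, let $\Gcal$ be a nowhere dense class, and let $\varepsilon>0$.
Then every sentence of $\CMSO/\tp$ can be evaluated on the graphs $G\in\Gcal$ in time $O(|V(G)|^{1+\varepsilon})$.
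\end{theorem}

Together with known results, these two theorems give a complete classification.

\begin{theorem}\label{thm:main}
Let $\p$ be a parameter and let $\Gcal$ be a monotone class.
Then exactly one of the following cases applies to $\p$.
\begin{enumerate}
\item $\p$ is bounded on planar graphs.
Then $\CMSO/\tp$ is tractable on $\Gcal$ if $\Gcal$ has bounded treewidth.
If $\Gcal$ efficiently encodes the planar graphs of maximum degree at most three, then evaluating some fixed sentence on $\Gcal$ is $\mathsf{NP}$-hard.
\item $\p$ is unbounded on planar graphs and is not block-invariant.
Then $\CMSO/\tp$ is tractable on $\Gcal$ if $\Gcal$ excludes a topological minor.
If $\Gcal$ efficiently encodes all graphs, then model checking on $\Gcal$ is $\AW$-hard.
\item $\p$ is unbounded and block-invariant.
Then $\CMSO/\tp$ is tractable on $\Gcal$ if $\Gcal$ is nowhere dense.
Otherwise model checking on $\Gcal$ is $\AW$-hard.
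\end{enumerate}
\end{theorem}

In the first two cases, the upper and lower bounds are complementary up to the efficiency of the encoding.
For the first case this follows from the Grid Theorem \cite{GMV}.

The first case contains the Hadwiger number and the Euler genus.
The second contains the vertex cover number, the feedback vertex number, circumference, treedepth, pathwidth, and treewidth.
The third contains the number of vertices, the order of a largest component, and the order of a largest block.

\subsection{Overview of the approach}

\paragraph{Reading a separator off one inequality.}
A formula can ask whether $\pi(G,\{x_1,\dots,x_s\})\le k$.
This question refers to the whole of $G$, and the logic has no operation for deleting vertices.
Nevertheless the vertices $x_i$ block one another, because no branch set of a rooted minor on all of them may contain two.

Consider treedepth, and let $u,v,z$ be vertices in a highly connected part of $G$.
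If $\{u,v\}$ separates a fourth vertex $w$ from that part, then the torso on these four vertices misses the edge $wz$, and so has treedepth at most three.
If instead $w$ can reach that part, then the four vertices root a $K_4$, which has treedepth four.
So one inequality detects that $w$ sits on a subdivided edge between $u$ and $v$, however long that edge is.

For an arbitrary parameter we only know a single graph $H$ in which adding one edge inside a block increases $\p$.
Its vertices may have to be represented by many variables, and these could take values in unrelated places.
We replace the block by a $2$-connected graph whose clique number is as large as possible without increasing $\p$.
Any wrong placement then produces a larger clique, and is detected.
A second extremal choice does the same for the parts of $H$ that hang off the block.

\paragraph{Block-invariant parameters.}
Here an admissible set meets only boundedly many of the branches attached to any one block.
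From the point of view of that block, a set quantifier therefore behaves like boundedly many first-order quantifiers.
This permits dynamic programming over the block tree, with first-order model checking inside each block.

\subsection{Related work and organization of the paper}

\paragraph{Related work.}
The closest lower bound is that of Pilipczuk, Schirrmacher, Siebertz, Toru\'nczyk, and Vigny \cite{PSSTV} for first-order logic with separator predicates.
The idea of recognizing subdivided edges by small separators comes from that setting.
What we add is a way to simulate the necessary separator tests with the side condition of a set quantifier, for every parameter that is not block-invariant.
The proof of Theorem~\ref{thm:nd} uses the composition method (see \cite{Makowsky}) and the theorem of Grohe, Kreutzer, and Siebertz \cite{GKS}.
The structure of torso extensions is studied in \cite{HLMR,PTW,DHMMRS}.

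\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the tools we need.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:nd} proves Theorem~\ref{thm:nd}.
In Section~\ref{sec:tri} we deduce Theorems~\ref{thm:td} and~\ref{thm:main}.
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We write $G\sqcup G'$ for a disjoint union.
A \emph{block} is a maximal connected subgraph with no cut vertex.
Two distinct vertices lie in a common block exactly if they are in the same component and no third vertex separates them.

\subsection{Minors of annotated graphs}

An annotated graph $(H,Y)$ is a \emph{minor} of $(G,X)$ if $H$ has a model in $G$ in which the branch set of every vertex of $Y$ meets $X$.
A graph $H$ with $V(H)\subseteq V(G)$ is a \emph{pinned minor} of $G$ if it has a model in which every vertex belongs to its own branch set.
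The pinned minor relation is transitive, and a pinned minor $H$ is a $V(H)$-rooted minor.

\begin{proposition}[see {\cite[Section 2]{DHMMRS}}]\label{prop:lift}
For every parameter $\p$ we have $\ap(G,X)\le\tp(G,X)$.
Neither $\ap$ nor $\tp$ increases when we pass to a minor of $(G,X)$.
\end{proposition}

\begin{proposition}[Robertson and Seymour \cite{GMXXIII}; see {\cite[Theorem 1.1]{PTW}}]\label{prop:wqo}
Every minor-closed class of annotated graphs, and every minor-closed class of graphs, is defined by finitely many excluded minors.
\end{proposition}

\begin{proposition}[\cite{MSW,HLMR}; see {\cite[Theorem 1]{DHMMRS}}]\label{prop:outer}
For every outerplanar graph $H$ there is an integer $w$ such that $\ttw(G,X)\le w$ whenever $H$ is not an $X$-rooted minor of $G$.
\end{proposition}

\subsection{Two-connected graphs}

We use two classical facts.
First, if $G$ is $2$-connected with at least four vertices and $e\in E(G)$, then $G-e$ or $G/e$ is $2$-connected \cite{Tutte}.
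Second, if $st$ is an edge of a $2$-connected graph, then the graph has an \emph{$st$-ordering} \cite{LEC}.
This is an ordering of the vertices that starts with $s$ and ends with $t$, in which every other vertex has both an earlier and a later neighbor.

\begin{lemma}\label{lem:twoconn}
Let $G$ be $2$-connected and let $X\subseteq V(G)$ with $|X|\ge3$.
Then $G$ has a $2$-connected pinned minor with vertex set $X$ that contains $G[X]$.
\end{lemma}

\begin{proof}
We use induction on $|E(G)|$.
If $X=V(G)$ there is nothing to prove.
Otherwise $G$ has at least four vertices.
Take an edge $e=vw$ with $v\notin X$.
One of $G-e$ and $G/e$ is $2$-connected, where we give the contracted vertex the name $w$.
Both are pinned minors of $G$ that contain $G[X]$, so we are done by induction.
\end{proof}

\subsection{Model checking}

Model checking $\FO$ on all graphs is $\AW$-complete \cite{DFT}.
By passing to incidence graphs, it remains so on bipartite graphs whose two sides are marked by unary predicates.

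The logic $\CMSO/\ttw+\dpath$ extends $\CMSO/\ttw$ by predicates which state that given pairs of vertices are joined by disjoint paths.
The logics of \cite{SST,SSSSTV} may be taken with further features, such as quantifiers over edge sets.
We use only the features listed here, so our lower bounds also hold for such extensions.

\begin{proposition}[Sau, Schirrmacher, Siebertz, Stamoulis, Thilikos, and Vigny \cite{SSSSTV}]\label{prop:ttw}
Model checking $\CMSO/\ttw+\dpath$ is fixed-parameter tractable on every class that excludes a topological minor.
\end{proposition}

\begin{proposition}[Grohe, Kreutzer, and Siebertz \cite{GKS}]\label{prop:gks}
Let $\Gcal$ be nowhere dense and let $\varepsilon>0$.
Every $\FO$ sentence about vertex-colored graphs can be evaluated on colored $n$-vertex members of $\Gcal$ in time $O(n^{1+\varepsilon})$.
\end{proposition}

Subgraphs of the members of a nowhere dense class again form a nowhere dense class, and have $O(n^{1+\varepsilon})$ edges.
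If a monotone class is not nowhere dense, then for some $r$ it contains every graph with each edge subdivided exactly $r$ times; see \cite{DKT,GKS}.

\section{Parameters that see inside a block}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard} in the following more explicit form.

\begin{theorem}\label{thm:interpret}
Let $\p$ be a parameter that is not block-invariant, and let $\pi$ be a lift of $\p$.
There are $\CMSO/\pi$-formulas $\nu_1(x)$, $\nu_2(x)$, and $\adj(x,y)$ with the following property.
Let $\Gcal$ be a monotone class that efficiently encodes all graphs.
Given a bipartite graph $F$ with sides $F_1$ and $F_2$, one can compute in polynomial time a graph $G\in\Gcal$ in which, after renaming vertices,
\begin{enumerate}
\item $\nu_1$ defines $F_1$ and $\nu_2$ defines $F_2$, and
\item for $u\in F_1$ and $v\in F_2$, the formula $\adj(u,v)$ holds if and only if $uv\in E(F)$.
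\end{enumerate}
\end{theorem}

\subsection{Two extremal graphs}

Since $\p$ is not block-invariant, there are a graph $H$, a block $B$ of $H$, and non-adjacent vertices $a,b$ of $B$ such that
\[
k:=\p(H)<\p(H+ab).
\]
The block $B$ is $2$-connected, as it is not complete.
Let $J$ be the component of $H$ that contains $B$.
Put $n=|V(J)|$ and $J'=H-V(J)$.

For $z\in V(B)$, let $A_z$ be the component of $H-E(B)$ that contains $z$.
The sets $V(A_z)$ partition $V(J)$.
For a graph $D$ on the vertex set $V(B)$, we write
\[
D^+=(H-E(B))\cup D .
\]
Thus $B^+=H$.
All objects chosen in this subsection depend only on $\p$.

\paragraph{The edge gadget.}
Consider the pairs $(D,Q)$ in which $D$ is a $2$-connected graph on $V(B)$ with $\p(D^+)\le k$, and $Q$ is a clique of $D$.
Such pairs exist, since we may take $D=B$.
Fix one with $|Q|$ maximum.
Then $|Q|\ge2$.
Also $Q\ne V(B)$, since otherwise $D^+$ would contain $H+ab$.
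By the choice of $Q$:

\begin{quote}
\textbf{(P1)} If $D'$ is a $2$-connected graph on $V(B)$ with a clique of size $|Q|+1$, then $\p((D')^+)>k$.
\end{quote}

Fix a component $\Gamma$ of $D-Q$.
As $D$ is $2$-connected, $\Gamma$ has two distinct neighbors $\alpha,\beta\in Q$.

\paragraph{The probe.}
Consider the pairs $(T,C)$ in which $T$ is a connected $n$-vertex graph with $\p(T\sqcup J')\le k$, and $C$ is a clique of $T$.
Such pairs exist, since we may take $T=J$.
Fix one with $m:=|C|$ maximum and, subject to this, with $|E(T)|$ minimum.
Then $m\ge2$.
Also $m<n$, since $K_n\sqcup J'$ contains $H+ab$.
By the choice of $m$:

\begin{quote}
\textbf{(P2)} If $T'$ is a connected $n$-vertex graph with a clique of size $m+1$, then $\p(T'\sqcup J')>k$.
\end{quote}

By the minimality of $|E(T)|$, deleting the edges inside $C$ from $T$ leaves a forest in which every component has exactly one vertex of $C$.
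Since $m<n$, this forest has an edge $qr$ with $q\in C$ and $r\notin C$.
Delete this edge as well.
Let $T_q$ and $T_r$ be the components of the resulting forest that contain $q$ and $r$.
Let $T_0$ be the union of the other components.
It contains $C\setminus\{q\}$.

\subsection{The host graph}

Let $F$ be a bipartite graph with sides $F_1$ and $F_2$.
We build a vertex-colored graph $M$ in three steps.
The colors are the vertices of $H$ together with three further colors $\omega$, $\sigma$, and $\tau$.

\paragraph{The core.}
Start with a clique $W$ on $3n$ vertices of color $\omega$.
Add the vertices of $F_1\cup F_2\cup(Q\setminus\{\alpha,\beta\})$, which we call \emph{hubs}, and join every hub to all of $W$.
The hubs in $F_1$ have color $\alpha$, those in $F_2$ have color $\beta$, and a hub $z\in Q\setminus\{\alpha,\beta\}$ has color $z$.

For every edge $uv\in E(F)$, where $u\in F_1$ and $v\in F_2$, add a copy of $D-Q$.
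Join it to the hubs in the way that $D-Q$ is joined to $Q$ in $D$, with $u$ in the place of $\alpha$ and $v$ in the place of $\beta$.
The copy of a vertex $z$ has color $z$.
The graph built so far is the \emph{core} $M_0$.

Because $D$ is $2$-connected, the following holds.
\begin{quote}
\textbf{(P3)} Every vertex in a copy of $D-Q$ has two paths to distinct hubs that share only their first vertex.
Apart from their last vertices, both paths lie in its component of that copy.
\end{quote}
In particular, $M_0$ is $2$-connected.

\paragraph{The attachments.}
For every vertex $x$ of $M_0-W$, say of color $z\in V(B)$, add a copy $A(x)$ of $A_z$ in which $z$ is identified with $x$.
Add also one copy of $J'$, as separate components.
In all these copies, the copy of a vertex $y$ has color $y$.

\paragraph{The probes.}
For every vertex $x$ of $M_0-W$, add a copy of $T_q$ in which $q$ is identified with $x$.
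For every vertex $c$ of $A(x)-x$, add a copy of $T_r$ in which $r$ is identified with $c$.
The new vertices in these copies have color $\tau$.
Finally, add one copy of $T_0$, give its vertices color $\sigma$, and join every vertex of $C\setminus\{q\}$ to all of $W$.

\medskip
This completes $M$.
Its size is polynomial in that of $F$, and $M-V(J')$ is connected.

\paragraph{Moving into the class.}
Number the colors $3,4,5,\dots$, and attach $i$ leaves to every vertex of $M$ of color number $i$.
Compute a subdivision of the resulting graph that lies in $\Gcal$.
Then, as long as some leaf has a neighbor of degree two, delete that leaf.
Call the result $G$.

Since $\Gcal$ is monotone, $G\in\Gcal$.
The graph $G$ consists of a subdivision of $M$, with exactly $i$ leaves attached to each vertex of color number $i$.
Hence every color is defined in $G$ by a first-order formula, which counts the neighbors of degree one.
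We let $\nu_1$ and $\nu_2$ be the formulas for the colors $\alpha$ and $\beta$.

Call a set $X\subseteq V(M)$ \emph{low} if $\pi(G,X)\le k$.
That $\{x_1,\dots,x_s\}$ is low is expressed by
\[
\exists_k X\ \forall y\ \Bigl(y\in X\leftrightarrow\bigvee_{i=1}^{s}y=x_i\Bigr).
\]
We have $\torso_G(X)=\torso_M(X)$, and every pinned minor of $M$ is a pinned minor of $G$.
Since $\pi$ is a lift of $\p$, we obtain the only two facts about $\pi$ that we use.
\begin{quote}
\textbf{(L1)} If $\p(\torso_M(X))\le k$, then $X$ is low.

\textbf{(L2)} If $M$ has a pinned minor $H'$ with $V(H')=X$ and $\p(H')>k$, then $X$ is not low.
\end{quote}

\subsection{Recognizing attachments}

Let $\att(x,c)$ be the formula which states the following.
The color of $x$ is in $V(B)$, the color of $c$ is in $V(J)\setminus V(B)$, and there is a set $Z$ of exactly $|V(T_q)|+|V(T_r)|-2$ vertices of color $\tau$ such that
\[
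X=\{x,c\}\cup Z\cup V(T_0)\cup V(J')
\]
is low.
The sets $V(T_0)$ and $V(J')$ are defined by their colors, and all these sets have fixed sizes.
So this is a formula of $\CMSO/\pi$.
Note that $|X\setminus V(J')|=n$.

\begin{lemma}\label{lem:att}
Let $x$ be a vertex of $M_0-W$, and let $c$ have a color in $V(J)\setminus V(B)$.
Then $\att(x,c)$ holds if and only if $c$ belongs to $A(x)$.
\end{lemma}

\begin{proof}
Suppose that $c$ belongs to $A(x)$.
Let $Z$ consist of the vertices of color $\tau$ in the copy of $T_q$ at $x$ and in the copy of $T_r$ at $c$.
Identify $X\setminus V(J')$ with $V(T)$ in the natural way, so that $x=q$ and $c=r$.
Every edge of $M[X]$ is then an edge of $T\sqcup J'$.

Consider a component of $M-X$.
If it lies in $A(x)$ together with the probes attached to $A(x)-x$, then its neighbors belong to $\{q,r\}$.
Otherwise its neighbors belong to $C$.
Both sets are cliques of $T$.
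Hence $\torso_M(X)$ is a subgraph of $T\sqcup J'$, and $X$ is low by (L1).

Now suppose that $c$ belongs to $A(x')$ for some $x'\ne x$, and let $Z$ be arbitrary.
Since $M_0$ is $2$-connected, it has two disjoint paths, from $x$ and from $x'$ to $W$, each of which meets $W$ only in its last vertex.
Extend the second path inside $A(x')$ to $c$.
The only vertex of $X$ in $M_0$ is $x$, and the only one in $A(x')$ is $c$.
So each of the two paths contains exactly one vertex of $X$.

Pair every vertex of $C\setminus\{q\}$ with a further vertex of $W$, using different vertices each time.
Together with the two paths, this gives $m+1$ disjoint connected sets.
Each contains exactly one vertex of $X$, and they are pairwise adjacent because $W$ is a clique.

Add the remaining vertices of $X\setminus V(J')$ as singletons.
Then grow these $n$ sets to a partition of the connected graph $M-V(J')$ into connected sets.
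Contracting them yields a connected graph $T'$ on $X\setminus V(J')$ with a clique of size $m+1$.
Thus $T'\sqcup J'$ is a pinned minor of $M$ with vertex set $X$.
By (P2) and (L2), $X$ is not low.
\end{proof}

\subsection{Recognizing edges}

Let $\adj(u,v)$ be the formula which states that there are vertices $x_y$, one for each $y\in V(H)$, such that
\begin{enumerate}
\item $x_y$ has color $y$ for every $y$, and $x_\alpha=u$ and $x_\beta=v$;
\item $\att(x_z,x_y)$ holds for all $z\in V(B)$ and $y\in V(A_z)\setminus\{z\}$; and
\item the set $X=\{x_y : y\in V(H)\}$ is low.
\end{enumerate}
Write $X_0=\{x_z : z\in V(B)\}$.
By Lemma~\ref{lem:att}, the first two conditions say that $X$ is the union of $V(J')$ and the sets $V(A(x))$ for $x\in X_0$, where $X_0$ has one vertex of each color in $V(B)$.

\begin{lemma}\label{lem:adj}
For $u\in F_1$ and $v\in F_2$, the formula $\adj(u,v)$ holds if and only if $uv\in E(F)$.
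\end{lemma}

\begin{proof}
Suppose that $uv\in E(F)$.
Let $X_0$ consist of $u$, $v$, the hubs in $Q\setminus\{\alpha,\beta\}$, and the copy of $D-Q$ for the edge $uv$.
Identify every vertex of $X$ with its color.
Every edge of $M[X]$ is an edge of $D^+$.
A component of $M-X$ is either part of a probe with a single neighbor in $X$, or has all its neighbors in the clique $Q$.
Hence $\torso_M(X)$ is a subgraph of $D^+$, and $X$ is low by (L1).

Conversely, suppose that $X$ witnesses $\adj(u,v)$.
Choose $z\in V(\Gamma)$.
The vertex $x_z$ lies in the copy of $D-Q$ for some edge $u^*v^*\in E(F)$, where $u^*\in F_1$.
Let $\Gamma^*$ be the copy of $\Gamma$ that contains $x_z$.
We show that $u^*=u$ and $v^*=v$.
Suppose not.
The argument is symmetric in $\alpha$ and $\beta$, so we may assume that $u^*\ne u$.
Then $u^*\notin X_0$, because $u$ is the only vertex of $X_0$ of color $\alpha$.

\smallskip
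\textbf{Step 1: Making the relevant hubs a clique.}
Call a copy of $D-Q$ \emph{used} if it meets $X_0$.
Let $Y$ be the set of hubs that belong to $X_0$ or are ends of an edge of $F$ whose copy is used.
Then $|Y|\le|Q|+2|V(B)|\le 3n$.
The set $Y$ contains the $|Q|$ hubs of $X_0$ and also $u^*$, so $|Y|\ge3$.

Contract a different vertex of $W$ into each vertex of $Y$.
Delete everything except $Y$ and the used copies.
This gives a pinned minor $M_1$ of $M_0$ that contains $X_0$, and in which $Y$ is a clique.

\smallskip
\textbf{Step 2: Moving one more vertex of $X_0$ into the clique.}
Let $N$ be obtained from $M_1[Y\cup V(\Gamma^*)]$ by identifying all vertices of $Y\setminus\{u^*\}$ into a single vertex $t$.
Then $u^*t$ is an edge of $N$, and $N$ is $2$-connected.
Indeed, $N-t$ and $N-u^*$ are connected, because $\Gamma^*$ is connected and has both $u^*$ and $v^*$ as neighbors.
For $y\in V(\Gamma^*)$, the graph $N-y$ is connected by (P3).

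Take a $u^*t$-ordering $u^*=z_0,z_1,\dots,z_s=t$ of $N$.
Let $z_i$ be the first vertex of $\Gamma^*$ in this ordering that belongs to $X_0$.
The set $P=\{z_0,\dots,z_i\}$ is connected, and $z_i$ is its only vertex in $X_0$.
Let $M_2$ be obtained from $M_1$ by contracting $P$ into $z_i$.
The set
\[
Y'=(Y\setminus\{u^*\})\cup\{z_i\}
\]
is a clique of $M_2$, and it contains $|Q|+1$ vertices of $X_0$.

We claim that $M_2$ is $2$-connected.
As $|Y'|\ge3$, it suffices to find, from each vertex outside $Y'$, two paths to $Y'$ that share only their first vertex.
For a vertex $z_j$ with $i<j<s$, follow earlier neighbors until $P$ is reached, and later neighbors until $Y\setminus\{u^*\}$ is reached.
For a vertex outside $\Gamma^*$, use the two paths from (P3).
They still end in distinct vertices, because $P\cap Y=\{u^*\}$.

\smallskip
\textbf{Step 3: The contradiction.}
By Lemma~\ref{lem:twoconn}, $M_2$ has a $2$-connected pinned minor $D'$ on $X_0$ that contains $M_2[X_0]$.
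So $D'$ has a clique of size $|Q|+1$.
All contractions took place inside $M_0$, and each $A(x)$ meets $M_0$ only in $x$.
Hence, identifying the vertices of $X$ with their colors, $(D')^+$ is a pinned minor of $M$ with vertex set $X$.
By (P1) and (L2), $X$ is not low.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:interpret} and~\ref{thm:hard}]
The formulas $\nu_1$, $\nu_2$, and $\adj$ do not depend on $F$ or $\Gcal$.
The graph $G$ is computed in polynomial time.
So Lemma~\ref{lem:adj} completes the proof of Theorem~\ref{thm:interpret}.

Now let $\varphi$ be an $\FO$ sentence about a bipartite graph $F$ with marked sides.
Restrict its quantifiers to $\nu_1\vee\nu_2$, and replace the two unary predicates by $\nu_1$ and $\nu_2$.
Replace the adjacency of $x$ and $y$ by $\adj(x,y)\vee\adj(y,x)$.
The resulting sentence has length $O(|\varphi|)$, and it holds in $G$ if and only if $\varphi$ holds in $F$.
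This is a parameterized reduction from an $\AW$-hard problem.
\end{proof}

\section{Block-invariant parameters}\label{sec:nd}

We now prove Theorem~\ref{thm:nd}.
Throughout this section, $\p$ is unbounded and block-invariant, and $\varphi$ is a fixed sentence of $\CMSO/\tp$.
Let $k$ be at least every threshold that occurs in a set quantifier of $\varphi$.
Fix $N\ge3$ with $\p(K_N)>k$.
By block-invariance, $\p(H)>k$ for every $2$-connected graph $H$ with at least $N$ vertices.

\subsection{Thin sets}

A \emph{rooted graph} is a connected graph $R$ with a distinguished vertex $\rho$.
The \emph{top} of a block is its vertex closest to $\rho$.
We write $\sep(a,c,b)$ if every path from $a$ to $b$ contains $c$; in particular, this holds if $c\in\{a,b\}$.

For a vertex $v$, let $R_v$ be the subgraph induced by the vertices $a$ with $\sep(a,v,\rho)$, rooted at $v$.
If $B$ is a block, then the graphs $R_v$, for the vertices $v$ of $B$ other than its top, are pairwise disjoint, and $R_v$ meets $B$ only in $v$.
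We call them the \emph{branches} of $B$.
A set $X\subseteq V(R)$ is \emph{thin} if it meets at most $N$ branches of every block.
Subsets of thin sets are thin.

\emph{Thin logic} is $\CMSO$ on rooted graphs, with a constant for the root and a predicate for $\sep$, in which all set quantifiers range over thin sets.

Given a graph $G$, let $\widehat G$ be the rooted graph obtained by adding a new root $\rho$ and joining it to one vertex of each component.
The new edges are bridges.

\begin{lemma}\label{lem:thin}
If $X\subseteq V(G)$ and $\tp(G,X)\le k$, then $X$ is thin in $\widehat G$.
\end{lemma}

\begin{proof}
Suppose that $X$ meets more than $N$ branches of a block $B$.
Then $B$ is a $2$-connected block of $G$, and its branches are connected subgraphs of $G$.
Contract every branch into its vertex in $B$, and apply Lemma~\ref{lem:twoconn} to $B$ and the roots of the branches that meet $X$.
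This gives a $2$-connected $X$-rooted minor of $G$ with more than $N$ vertices.
Hence $\tp(G,X)\ge\ap(G,X)>k$.
\end{proof}

\begin{lemma}\label{lem:translate}
There is a sentence $\varphi^*$ of thin logic such that, for every graph $G$, we have $G\models\varphi$ if and only if $\widehat G\models\varphi^*$.
\end{lemma}

\begin{proof}
For $Y\subseteq V(G)$, let $Y^\circ$ be the following graph on $Y$.
Distinct vertices $a$ and $b$ are adjacent if no $c\in(Y\cup\{\rho\})\setminus\{a,b\}$ satisfies $\sep(a,c,b)$ in $\widehat G$.
Equivalently, $a$ and $b$ lie in one component of $G$, and no third vertex of $Y$ separates them in $G$.

Two vertices of $Y$ are connected in $G$ if and only if they are connected in $\torso_G(Y)$.
The same holds after deleting any one vertex of $Y$ from both graphs.
Thus $Y^\circ$ is obtained from $\torso_G(Y)$ by turning every block into a clique.
By block-invariance,
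\[
\p(Y^\circ)=\p(\torso_G(Y)).
\]

Let $j\le k$.
If $\p(\torso_G(Y))\le j$, then $Y$ is thin by Lemma~\ref{lem:thin}.
So $\tp(G,X)\le j$ holds if and only if there is a thin set $Y$ with $X\subseteq Y\subseteq V(G)$ and $\p(Y^\circ)\le j$.
By Proposition~\ref{prop:wqo}, the last inequality says that $Y^\circ$ has none of finitely many minors.

Adjacency in $Y^\circ$ is first-order definable from $Y$, $\rho$, and $\sep$.
The usual formula for containing a fixed minor quantifies only over subsets of $Y$, and these are thin.
Hence the condition $\tp(G,X)\le j$ is expressed by a formula $\chi_j(X)$ of thin logic.

To obtain $\varphi^*$, restrict all variables of $\varphi$ to $V(\widehat G)\setminus\{\rho\}$, and replace each $\exists_jX\,\psi$ by $\exists X\,(\chi_j(X)\wedge\psi)$.
By Lemma~\ref{lem:thin}, no admissible set is lost.
\end{proof}

\subsection{Composing types}

Let $\ell$ be the quantifier rank of $\varphi^*$, and let $\mu$ be a common multiple of the moduli that occur in it.
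Consider the following $\ell$-round game on two rooted graphs.
In each round Spoiler picks a vertex or a thin set in one of the graphs.
Duplicator answers with an object of the same kind in the other.
She wins if the following two conditions hold at the end.
\begin{itemize}
\item Corresponding sets have the same size modulo $\mu$.
\item The correspondence between the chosen vertices, together with the roots, preserves equality, adjacency, $\sep$, and membership in the chosen sets, as well as their negations.
\end{itemize}

The usual induction on $\ell$ shows that having a winning strategy for Duplicator is an equivalence relation with finitely many classes.
We call these classes \emph{types}.
The same induction shows that the type of a rooted graph determines whether it satisfies $\varphi^*$.
For rooted graphs $R_1$ and $R_2$, let $R_1\oplus R_2$ be obtained from their disjoint union by identifying the roots.

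\begin{lemma}\label{lem:sum}
The type of $R_1\oplus R_2$ is determined by the types of $R_1$ and $R_2$.
\end{lemma}

\begin{proof}
A set is thin in $R_1\oplus R_2$ if and only if its intersections with $R_1$ and $R_2$ are thin.
So Duplicator can play her two strategies side by side.
They agree on whether the root belongs to a chosen set.
Sizes modulo $\mu$, equality, adjacency, and membership are then preserved.

It remains to check $\sep$.
If $a$ lies in $R_1$ and $b$ in $R_2$, then $\sep(a,c,b)$ holds exactly if $c$ lies in $R_1$ and $\sep(a,c,\rho)$ holds there, or $c$ lies in $R_2$ and $\sep(\rho,c,b)$ holds there.
If $a$ and $b$ lie in the same part, then $\sep(a,c,b)$ holds exactly if $c$ lies in that part and the relation holds there.
Both conditions are preserved.
\end{proof}

Now let $R$ be a rooted graph with at least two vertices whose root lies in only one block $B$.
Its \emph{colored block} is $B$, where the root has a color of its own and every other vertex $v$ is colored by the type of $R_v$.

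\begin{lemma}\label{lem:block}
Let $R$ and $R'$ be two such rooted graphs.
If their colored blocks satisfy the same $\FO$ sentences of quantifier rank at most $\ell N+1$, then $R$ and $R'$ have the same type.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be the colored blocks.
Duplicator wins the first-order Ehrenfeucht--Fra\"iss\'e game on $B$ and $B'$ with $\ell N+1$ rounds.
She uses its first round to match the roots.
Whenever this game matches two other vertices $v$ and $v'$, we call the branches $R_v$ and $R'_{v'}$ an \emph{active pair}.
They have the same type, so she has a winning strategy on them.

She maintains the invariant that every chosen vertex and every chosen set lies in the union of the root and the active branches.
A move of Spoiler meets at most $N$ branches of the block, because sets are thin.
Duplicator first makes all these branches active, which takes at most $N$ rounds of the first-order game.
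In each of them she treats the part of Spoiler's move that lies in the branch as a move in the game on that active pair, and answers there.
In the other branches she chooses nothing.
She chooses the root exactly if Spoiler did.

If Spoiler chose a set, her answer meets at most $N$ branches of the block and is thin inside each of them, so it is thin.
When a pair becomes active, all earlier moves avoid both of its branches.
So the game on that pair can start from the empty position, and it lasts at most $\ell$ rounds.

Sizes are added over the branches and the root, so they agree modulo $\mu$.
Equality and membership are preserved, and so is adjacency inside a branch.
Every other edge is an edge of the block.
Such edges are preserved by the first-order game, because the games on the branches respect their roots.

For $\sep$, regard the root as one more branch, with a single vertex.
Suppose that $a$ lies in the branch at $u$ and $b$ in the branch at $v\ne u$.
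No third vertex separates $u$ from $v$, as they lie in one block.
So $\sep(a,c,b)$ holds exactly if $c$ lies in the first branch and $\sep(a,c,u)$ holds there, or $c$ lies in the second and $\sep(v,c,b)$ holds there.
If $a$ and $b$ lie in one branch, then $\sep(a,c,b)$ holds exactly if $c$ lies in it and the relation holds there.
Again both conditions are preserved, so Duplicator wins.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
There are finitely many types, and finitely many inequivalent $\FO$ sentences of rank at most $\ell N+1$ about graphs colored by types.
So Lemmas~\ref{lem:sum} and~\ref{lem:block} are described by two finite tables, which depend only on $\p$ and $\varphi$.
We build these tables into the algorithm.

Given $G\in\Gcal$, compute $R=\widehat G$ and its block tree.
We determine the types of the graphs $R_v$ from the leaves upwards.
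If $v$ is not the top of any block, then $R_v$ is a single vertex.
Otherwise $R_v$ is the $\oplus$-sum of one rooted graph for each block $B$ with top $v$, namely the union of $B$ and its branches.

The types of these branches are already known.
So we can color $B$, evaluate the finitely many $\FO$ sentences on it, and look up the type of the summand.
The other table then gives the type of $R_v$.
The type of $R_\rho=R$ decides $\varphi^*$, and hence decides $\varphi$ by Lemma~\ref{lem:translate}.

Every block of $R$ is a single edge or a subgraph of $G$.
By Proposition~\ref{prop:gks}, the time spent on a block $B$ is $O(|V(B)|^{1+\varepsilon})$.
The orders of the blocks sum to $O(|V(G)|)$, and $G$ has $O(|V(G)|^{1+\varepsilon})$ edges.
The total time is therefore $O(|V(G)|^{1+\varepsilon})$.
\end{proof}

\section{The three thresholds}\label{sec:tri}

One more upper bound is needed.
It is a direct translation into the logic of Proposition~\ref{prop:ttw}.

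\begin{lemma}\label{lem:top}
Let $\p$ be a parameter.
Suppose that $\pi=\tp$ and $\p$ is unbounded on planar graphs, or that $\pi=\ap$ and $\p$ is unbounded on outerplanar graphs.
Then $\CMSO/\pi$ is tractable on every class that excludes a topological minor.
\end{lemma}

\begin{proof}
Fix $k$.
There is an integer $w$ such that $\pi(G,X)\le k$ implies $\ttw(G,X)\le w$.
In the first case this follows from the Grid Theorem \cite{GMV}, since the graphs with $\p\le k$ exclude a planar minor.
In the second case it follows from Proposition~\ref{prop:outer}.

By Propositions~\ref{prop:lift} and~\ref{prop:wqo}, the condition $\pi(G,X)\le k$ says that $(G,X)$ has none of finitely many annotated minors.
Consider a model of one of them.
Replace each branch set by a minimal tree that contains the required ends of edges and, where needed, a vertex of $X$.
This shows that $(G,X)$ has the given minor exactly if $G$ contains a subdivision of one of finitely many graphs, with certain prescribed vertices in $X$.
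Such a statement can be expressed with first-order quantifiers and disjoint-paths predicates; see \cite{SSSTV}.

So $\pi(G,X)\le k$ is expressed by a formula $\chi_k(X)$ without set quantifiers.
Replace each $\exists_kX\,\psi$ by the formula $\exists_wX\,(\chi_k(X)\wedge\psi)$ of $\CMSO/\ttw+\dpath$, and apply Proposition~\ref{prop:ttw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Treedepth is unbounded on paths, so Lemma~\ref{lem:top} gives the first item.
The $4$-cycle has treedepth three and $K_4$ has treedepth four.
So treedepth is not block-invariant, and Theorem~\ref{thm:hard} gives the second item.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A block-invariant parameter takes the same value on the $n$-cycle as on $K_n$.
If it is unbounded, it is therefore unbounded on planar graphs.
So exactly one of the three cases applies.

\smallskip
\textbf{Case i).}
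By Proposition~\ref{prop:wqo}, the condition $\tp(G,X)\le k$ says that some $Y\supseteq X$ has a torso with none of finitely many minors.
This is expressible in monadic second-order logic.
So every sentence of $\CMSO/\tp$ is equivalent to one of $\CMSO$, and the upper bound is Courcelle's Theorem \cite{Courcelle}.

For the lower bound, let $c$ be the maximum of $\p$ on planar graphs.
If $G$ is planar, then $\tp(G,X)\le\p(G)\le c$ for every $X$.
So on planar graphs $\exists_c$ is an unrestricted set quantifier.

Given a cubic planar graph $F$, subdivide each edge once, and compute a subdivision $G\in\Gcal$ of the result.
Then $F$ is Hamiltonian if and only if some set of vertices of $G$ contains all vertices of degree three and induces a connected $2$-regular subgraph.
This is a fixed monadic second-order property, and Hamiltonicity of cubic planar graphs is $\mathsf{NP}$-hard \cite{GJT}.

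\smallskip
\textbf{Case ii).}
The upper bound is Lemma~\ref{lem:top}, and the lower bound is Theorem~\ref{thm:hard}.

\smallskip
\textbf{Case iii).}
The upper bound is Theorem~\ref{thm:nd}.
The lower bound holds already for $\FO$ and is known \cite{DKT,GKS}; we recall the reduction.
If $\Gcal$ is not nowhere dense, then for some $r$ it contains every graph with each edge subdivided $r$ times.
Given a graph $F$, attach three leaves to each vertex and subdivide every edge $r$ times.
The vertices of $F$ are now the vertices of degree at least three.
Two of them are adjacent in $F$ exactly if they are at distance $r+1$.
Both properties are first-order definable.
\end{proof}

\section{Conclusion}\label{sec:concl}

On monotone classes, the logics $\CMSO/\tp$ have no thresholds other than the three that were already known from $\CMSO$, from separator logic, and from $\FO$.
We close with two directions that our results leave open.

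\subsection{The annotated extension}

Theorem~\ref{thm:hard} and Lemma~\ref{lem:top} also determine the threshold of $\CMSO/\ap$ whenever $\p$ is unbounded on outerplanar graphs and is not block-invariant.
The argument for the first case of Theorem~\ref{thm:main} applies to $\ap$ as well.

We do not classify the other parameters.
One group consists of those that are bounded on outerplanar graphs but not on planar graphs, such as treewidth.
Whether the logic of annotated treewidth is tractable on all classes that exclude a topological minor is a separate question of \cite{SSSSTV}.
Theorem~\ref{thm:hard} shows that it cannot go further.
The other group consists of the unbounded block-invariant parameters, for which the proof of Lemma~\ref{lem:translate} is specific to torsos.

\subsection{Hereditary classes}

Our reduction uses closure under subgraphs to select the host graph and to shorten its pendant paths.
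A class that is closed only under induced subgraphs can contain all graphs as topological minors without containing all of them as induced subdivisions.
It would be interesting to find the threshold of the treedepth logic among such classes.

\end{document}
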